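# Beurling's theorem for expansive operators of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shimorin asked whether every expansive $m$-concave operator admits a Wold-type decomposition. We prove that the answer is yes for every $m$ when the cokernel is finite-dimensional. In the analytic case, every invariant subspace is generated by its wandering subspace, whose dimension is at most that of the cokernel. Both statements follow from a theorem in which concavity is replaced by a similarity-invariant condition. We also show that the Beurling–Lax–Halmos theorem holds in the vector-valued Dirichlet-type space $D_\alpha(\mathcal E)$, $\alpha\ge0$, if and only if $\alpha\le2$ or $\dim\mathcal E<\infty$. Finally, no growth bound weaker than power boundedness can replace concavity. This answers a question of Aleman and Malman.

## 1. Introduction

Operators are bounded, Hilbert spaces are complex, and subspaces are closed. An operator $T$ on $\mathcal H$ is *expansive* if $T^*T\ge I$, *analytic* if $\bigcap_nT^n\mathcal H=\{0\}$, and *$m$-concave* if
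$$\beta_m(T):=\sum_{j=0}^m(-1)^{m-j}\binom mjT^{*j}T^j\le0 .$$
It is an *$m$-isometry* if $\beta_m(T)=0$. Write $[X]$ for the invariant subspace generated by $X$.

The operator $T$ *admits a Wold-type decomposition* if $\mathcal H=\bigcap_nT^n\mathcal H\oplus[\ker T^*]$ and the first summand reduces $T$ to a unitary. We say that *Beurling's theorem holds for $T$* if $M=[M\ominus TM]$ for every invariant subspace $M$. The *index* of $M$ is $\dim(M\ominus TM)$.

### Previous results

Richter [Ri] and Shimorin [Sh] proved that $2$-concave operators admit a Wold-type decomposition. Shimorin [Sh, p. 185] asked whether expansive $m$-concave operators do so for $m\ge3$. Sufficient conditions are given in [Sh], [O] and [GGR].

Expansivity cannot be dropped, even for cyclic $3$-isometries [ACT]. Kujur [K] gave counterexamples to Shimorin's question for $m\ge4$, and Suciu [Su] gave one for $m=3$. All of these counterexamples to Shimorin's question have infinite-dimensional cokernel. For finite-dimensional cokernel, the best previous result is Suciu's [Su]: if $m=3$, the decomposition holds on every invariant subspace.

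Bounds on the index of invariant subspaces are known for cyclic analytic $2$-isometries [RS], for finite-rank de Branges–Rovnyak spaces [AM], and for expansive operators quasisimilar to a shift of finite multiplicity [Ga]. They fail for general expansive weighted shifts, by examples of Esterle (see [AM, §1]).

### New results

**Theorem A.** *Let $m\ge2$, and let $T$ be expansive and $m$-concave with $d=\dim\ker T^*<\infty$. Then the restriction of $T$ to each invariant subspace admits a Wold-type decomposition. If $T$ is analytic, every invariant subspace has index at most $d$.*

The decomposition is new for $m\ge4$, and the index bound is new for $m\ge3$. In particular, an analytic expansive $m$-isometry with $d=1$ is cyclic, and so is its restriction to every nonzero invariant subspace. All these operators are therefore described by Rydhe's model [Ry].

Theorem A follows from a more general result. For $a$ in the unit disc $\mathbb D$, let $b_a(z)=(z-a)/(1-\bar az)$.

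**Definition.** An operator $T$ with spectral radius at most $1$ satisfies **(M)** if there are an integer $N\ge0$ and a constant $C\ge1$ with the following property. For each $a\in\mathbb D$ there is a $T$-invariant subspace $X_a$ of codimension at most $N$ such that $\|b_a(T)|_{X_a}\|\le C$.

For $N=0$ this is Shields's notion of Möbius boundedness. Condition (M) is preserved by similarity. It passes to the restriction to any invariant subspace $M$, by taking $X_a\cap M$.

**Theorem B.** *Let $T$ be analytic and expansive, and suppose that it satisfies (M). Then Beurling's theorem holds for $T$. If $d=\dim\ker T^*<\infty$, every invariant subspace has index at most $d$.*

This applies to expansive shifts on spaces normed by derivatives with arbitrary weights (Corollary 3).

For a Hilbert space $\mathcal E$, let $D_\alpha(\mathcal E)$ be the space of $\mathcal E$-valued power series with
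$$\|f\|^2=\sum_{t\ge0}(t+1)^\alpha\|\hat f(t)\|^2<\infty .$$
For $\alpha\ge0$, Beurling's theorem for the shift $M_z$ was known when $\alpha\le1$ [Ri]. It follows from [Su] when $\alpha\le2$ and $\dim\mathcal E<\infty$. We settle all remaining cases.

**Theorem C.** *Let $\alpha\ge0$. Beurling's theorem holds for $M_z$ on $D_\alpha(\mathcal E)$ if and only if $\alpha\le2$ or $\dim\mathcal E<\infty$.*

Ghara, Gupta and Reza [GGR, §1] asked whether Beurling's theorem holds on their model spaces $\mathcal H_{\boldsymbol\mu}(\mathcal E)$ for $m$-isometries, $m\ge3$. By Theorem A it does whenever $\dim\mathcal E<\infty$. Since $D_{m-1}(\mathcal E)$ is one of these spaces, Theorem C shows that it can fail for every $m\ge4$ when $\dim\mathcal E=\infty$. We do not treat general $\boldsymbol\mu$ when $m=3$ and $\dim\mathcal E=\infty$.

A power bounded expansive operator is similar to an isometry, and so satisfies (M). No weaker growth bound suffices.

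**Theorem D.** *Let $1\le\omega_n\to\infty$. There is a Hilbert space of analytic functions on $\mathbb D$ on which $M_z$ is expansive, $\langle f,1\rangle=f(0)$, $\ker M_z^*=\mathbb C1$ and $\|M_z^n\|=O(\omega_n)$, but in which the polynomials are not dense.*

Aleman and Malman proved that disc algebra functions are dense in such spaces, and derived a Beurling-type theorem. They asked whether polynomials can replace the disc algebra in that theorem [AM, §1]. Theorem D gives a negative answer, already for the whole space.

## 2. Operators satisfying (M)

Suppose $T$ has spectral radius at most $1$, and put $G=b_a(T)$ and $R=(I-\bar aT)^{-1}$. For every operator $Y$, expanding both sides gives
$$G^*YG-Y=(1-|a|^2)R^*(T^*YT-Y)R.$$
Since $\beta_{j+1}(T)=T^*\beta_j(T)T-\beta_j(T)$, induction yields
$$\beta_j(G)=(1-|a|^2)^jR^{*j}\beta_j(T)R^j. \tag{1}$$
Thus expansivity and $m$-concavity pass from $T$ to $b_a(T)$.

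**Lemma 1.** *Let $T$ be expansive, with spectral radius at most $1$ and $d=\dim\ker T^*<\infty$. Suppose that, for some $k$ and $C$,*
$$\|b_a(T)^{k+1}x\|\le C\|b_a(T)^kx\|\qquad(a\in\mathbb D,\ x\in\mathcal H). \tag{2}$$
*Then $T$ satisfies (M).*

*Proof.* Each $T-a$, $a\in\mathbb D$, is bounded below. By continuity of the semi-Fredholm index, its range has codimension $d$. Take $X_a=b_a(T)^k\mathcal H=(T-a)^k\mathcal H$, which has codimension $kd$. ∎

**Lemma 2.** *An expansive $m$-concave operator with finite-dimensional cokernel satisfies (M).*

*Proof.* The sequence $\|T^nx\|^2$ has nonpositive $m$th differences. Summing $m$ times gives $T^{*n}T^n\le\sum_{j<m}\binom nj\beta_j(T)$, so the spectral radius is at most $1$. By (1), $G=b_a(T)$ is expansive and $m$-concave. Hence
$$\|G^mx\|^2\le\sum_{m-j\text{ odd}}\binom mj\|G^jx\|^2\le2^{m-1}\|G^{m-1}x\|^2,$$
which is (2). ∎

**Proof of Theorem A from Theorem B.** Let $M$ be invariant. Then $T|_M$ is expansive and $m$-concave. By [Sh, Proposition 3.4], the subspace $M_\infty=\bigcap_nT^nM$ reduces any such operator to a unitary.

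The restriction of $T$ to $M'=M\ominus M_\infty$ is analytic and expansive, and it satisfies (M) by Lemma 2. Theorem B gives $M'=[M'\ominus TM']=[M\ominus TM]$. The index bound is part of Theorem B. ∎

Theorem B also has the following consequence, which involves no concavity.

**Corollary 3.** *Let $\mathcal H$ be a Hilbert space of scalar or vector-valued analytic functions on $\mathbb D$, with*
$$\|f\|^2\asymp\sum_{j=0}^k\int_{\mathbb D}\|f^{(j)}\|^2\,d\mu_j$$
*for some positive measures $\mu_j$. Suppose $M_z$ is bounded and expansive, and $d=\dim\ker M_z^*<\infty$. Then Beurling's theorem holds for $M_z$, and every invariant subspace has index at most $d$.*

*Proof.* Let $j\le k$ and $\lambda\in\mathbb D$. The value $(z^nf)^{(j)}(\lambda)$ is unchanged if $z^n$ is replaced by its Taylor polynomial of degree $k$ at $\lambda$. That polynomial has coefficients $O(n^k)$, uniformly in $\lambda$. Hence $\|z^nf\|\lesssim n^k\sum_{i\le k}\|z^if\|$, and the spectral radius is at most $1$.

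Next, $(b_a-b_a(\lambda))^{k+1}f$ vanishes to order $k+1$ at $\lambda$. Therefore
$$\|(b_a^{k+1}f)^{(j)}(\lambda)\|\le\sum_{i\le k}\binom{k+1}i\|(b_a^if)^{(j)}(\lambda)\|.$$
Squaring, integrating and using the expansivity of $b_a(M_z)$ gives (2). Since $M_z$ is analytic, Theorem B applies. ∎

The corollary covers $D_\alpha(\mathbb C^d)$ for all $\alpha\ge0$. Take $2k>\alpha$, $\mu_j=\delta_0$ for $j<k$, and $d\mu_k=(1-|z|^2)^{2k-1-\alpha}dA$. It also covers every equivalent Hilbert norm on these spaces for which $M_z$ is expansive.

## 3. Proof of Theorem B

Throughout this section, $T$ is analytic and expansive and satisfies (M) with constants $N$ and $C$. These hypotheses pass to invariant subspaces. It therefore suffices to prove $\mathcal H=[\ker T^*]$, together with the index bound. We write $\sigma$ for normalized arc length on the unit circle $\mathbb T$.

Let $E=\ker T^*$, let $P$ be the orthogonal projection onto $E$, and put $L=(T^*T)^{-1}T^*$. Then $LT=I$ and $TL=I-P$, so
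$$\|Lf\|^2\le\|TLf\|^2=\|f\|^2-\|Pf\|^2. \tag{3}$$
For $z\in\mathbb D$ put $L_z=(I-zL)^{-1}L$. Direct calculation gives
$$L_z(T-z)=I,\qquad (T-z)L_z=I-P(I-zL)^{-1}. \tag{4}$$
Since $\|L\|\le1$, Parseval's identity gives
$$(1-r^2)\int\|L_{r\zeta}f\|^2d\sigma(\zeta)\le\|f\|^2, \tag{5}$$
and the same bound holds with $L_{r\zeta}^*$ in place of $L_{r\zeta}$.

The subspace $[E]$ is invariant under both $T$ and $L$. Let $\pi$ be the orthogonal projection onto $\mathcal Q=\mathcal H\ominus[E]$, and let $A=\pi T|_{\mathcal Q}$. Since $\pi P=0$, the operator $A$ is invertible, and
$$\pi T=A\pi,\qquad \pi L=A^{-1}\pi,\qquad\|A^{-1}\|\le1 .$$
The spectral radius of $A$ is at most $1$, so its spectrum lies in $\mathbb T$.

This quotient is also the starting point in [Su], where the proof continues by estimating Gram determinants. We use Möbius transformations and boundary values instead, which will also give the index bound.

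### 3.1. The quotient is similar to a unitary

**Lemma 4.** *There is a constant $K=K(N,C)$ such that $\|b_a(A)\|\le K$ for all $a\in\mathbb D$.*

*Proof.* Put $B=b_a(A)$ and $\Lambda=b_{\bar a}(L)$. The spectrum of $B$ lies in $\mathbb T$. By von Neumann's inequality, $\|\Lambda\|\le1$. Since $b_{\bar a}(1/z)=1/b_a(z)$, we have $\pi\Lambda=B^{-1}\pi$, and hence $\|B^{-1}\|\le1$.

Fix a unit vector $\xi\in\mathcal Q$. As $X_a$ has codimension at most $N$, there are scalars $q_j$ with $\sum|q_j|=1$ such that
$$y=\sum_{j=0}^Nq_j\Lambda^{N-j}\xi\in X_a .$$
Put $q(w)=\sum q_jw^j$ and $\eta=B^{-N}\xi$. Then $\pi y=q(B)\eta$, and $\|B^i\eta\|\le1$ for $i\le N$.

Since $X_a$ is invariant under $b_a(T)$, we have $\|B^n\pi y\|\le\|b_a(T)^ny\|\le C^n$. The Neumann series gives $\|(w-B)^{-1}\pi y\|\le1$ for $|w|\ge2C$. For such $w$, the vector
$$q(w)(w-B)^{-1}\eta=(w-B)^{-1}\pi y+\sum_{j}q_j\sum_{i<j}w^{j-1-i}B^i\eta$$
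therefore has norm at most $1+N|w|^N$.

The function
$$q\mapsto\max_{2C\le\rho\le3C}\ \min_{|w|=\rho}|q(w)|$$
is continuous and positive on the compact set of polynomials of degree at most $N$ with $\sum|q_j|=1$. It is thus bounded below by some $\delta=\delta(N,C)>0$. Choose $\rho\in[2C,3C]$ with $|q|\ge\delta$ on $|w|=\rho$. Then
$$B\xi=\frac1{2\pi i}\oint_{|w|=\rho}w^{N+1}(w-B)^{-1}\eta\,dw$$
has norm at most $(3C)^{N+2}(1+N(3C)^N)/\delta$. ∎

**Lemma 5.** *$A$ is similar to a unitary operator.*

*Proof.* This is a case of the Sz.-Nagy–Foias similarity criterion [SF, Chapter IX]. We give a direct argument. Since $(I-\bar aA)^{-1}=b_a(A)(A-a)^{-1}$, Lemma 4 gives
$$\|(I-\bar aA)^{-1}\xi\|\le K\|(A-a)^{-1}\xi\|.$$
Square and integrate over $|a|=r$ to obtain
$$\sum_{n\ge0}r^{2n}\|A^n\xi\|^2\le K^2\sum_{n\ge0}r^{2n}\|A^{-n-1}\xi\|^2\le\frac{K^2\|\xi\|^2}{1-r^2}.$$
The sequence $\|A^n\xi\|$ is nondecreasing, so $r^n\|A^n\xi\|\le K\|\xi\|$. Letting $r\to1$ gives $\|A^n\|\le K$. Hence $\lim_n\|A^n\xi\|$ is an equivalent Hilbert norm in which $A$ is unitary. ∎

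### 3.2. Localization near the circle

For $u\in\mathcal H$ and $a\in\mathbb D$, define
$$\rho_u(a)=\sup_{x\ne0}\frac{|\langle x,u\rangle|}{\|(T-a)x\|}.$$
This is a seminorm in $u$. It is lower semicontinuous, hence measurable, in $a$.

**Lemma 6.** *For every $u\in\mathcal H$, $(1-r^2)\int\rho_u(r\zeta)^2d\sigma(\zeta)\to0$ as $r\to1$.*

*Proof.* By (4), $\rho_u(a)\le\|L_a^*u\|$. By (5), the expression is therefore at most $\|u\|^2$, and it suffices to treat a dense set of vectors $u$. Since $T$ is analytic and its powers have closed range, $\bigcup_n\ker T^{*n}$ is dense. If $u\in\ker T^{*n}$, the identity
$$a^nx=T^nx-\sum_{j<n}a^{n-1-j}T^j(T-a)x$$
shows that $\rho_u$ is bounded on $\frac12\le|a|<1$. ∎

Fix distinct numbers $t_0,\dots,t_N\in[0,\frac12]$. For $a=r\zeta$, with $0<r<1$ and $\zeta\in\mathbb T$, put
$$a_i=r_i\zeta,\qquad r_i=\frac{r+t_i}{1+rt_i}.$$
Then
$$b_a(a_i)=t_i\zeta,\qquad\frac{1-r^2}{1-\bar aa_i}=1+rt_i,\qquad\frac{1-r}3\le1-r_i\le1-r. \tag{6}$$
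In particular, $1-r^2\le3(1-r_i^2)$, and $|z-a|\le4|z-a_i|$ for $z\in\mathbb T$.

**Lemma 7.** *Let $u\in\mathcal H$, and let $h:\mathbb D\to\mathcal H$ be continuous with*
$$\sup_r\,(1-r^2)\int\|h(r\zeta)\|^2d\sigma(\zeta)<\infty.$$
*For each $a=r\zeta$ one can choose an index $k$, scalars $c_0,\dots,c_N$ with $|c_i|\le1=c_k$, and a rational function $\phi_a$ without poles in $\overline{\mathbb D}$, so that the following hold.*

1. *$\phi_a(a_i)=0$ for $i\ne k$, and $\phi_a(a_k)\ge1$.*
2. *$|\phi_a(z)|\le C_1(1-r^2)/|z-a|$ on $\mathbb T$, with $C_1$ independent of $a$.*
3. *Along some fixed sequence of radii $r\to1$, for almost every $\zeta$,*
$$\Big\langle\phi_a(T)\sum_ic_ih(a_i),\,u\Big\rangle\to0 .$$

*Proof.* The $N+1$ vectors $h(a_i)$ are linearly dependent modulo $X_a$. Dividing a dependence relation by a coefficient of largest modulus gives $y=\sum c_ih(a_i)\in X_a$ with $|c_i|\le1=c_k$. Set
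$$p(z)=\prod_{i\ne k}\frac{\bar\zeta b_a(z)-t_i}{t_k-t_i},\qquad\phi_a(z)=\frac{1-r^2}{1-\bar az}\,p(z).$$
Property 1 follows from (6), and property 2 from $|b_a|=1$ on $\mathbb T$.

We have $(T-a)\phi_a(T)y=(1-r^2)b_a(T)p(T)y$. By (M), the norm of $b_a(T)p(T)$ on $X_a$ is bounded by a constant $C_2$ independent of $a$. Hence
$$|\langle\phi_a(T)y,u\rangle|\le C_2(1-r^2)\rho_u(r\zeta)\sum_i\|h(r_i\zeta)\|.$$
The right side does not depend on our choices. By Lemma 6 and the Cauchy–Schwarz inequality, it tends to $0$ in $L^1(\sigma)$. It therefore tends to $0$ almost everywhere along a sequence of radii. ∎

### 3.3. The wandering subspace generates

Let $u\in\mathcal Q$. By Lemma 5 there is a complex measure $\mu$ on $\mathbb T$ such that
$$\langle R(A)u,u\rangle=\int R\,d\mu$$
for every rational function $R$ without poles on $\mathbb T$.

We first show that $\mu$ is absolutely continuous. Suppose $\|L^nf\|=\|f\|$ for all $n$. Then (3) gives $PL^nf=0$ for all $n$, so $f=T^nL^nf$ for all $n$, and $f=0$. Thus the contraction $L$ is completely nonunitary, and its minimal unitary dilation has absolutely continuous spectral measure [SF, Theorem II.6.4]. Consequently there is $\psi_0\in L^1(\sigma)$ with
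$$\int\bar z^n\,d\mu=\langle L^nu,u\rangle=\int\bar z^n\psi_0\,d\sigma\qquad(n\ge0).$$
By the F. and M. Riesz theorem, $\mu$ is absolutely continuous. Write $d\mu=\psi(z)\,dz/(2\pi i)$.

By (5), Lemma 7 applies to $h(z)=L_zu$. Since $\pi h(z)=(A-z)^{-1}u$, the inner product in property 3 equals $\int R_a\,d\mu$, where
$$R_a(z)=\phi_a(z)\sum_i\frac{c_i}{z-a_i}.$$
By property 1 and the residue theorem, $\frac1{2\pi i}\oint_{\mathbb T} R_a\,dz=\phi_a(a_k)\ge1$. By property 2 and the remark after (6),
$$|R_a(z)|\le C_3\frac{1-r^2}{|z-a|^2}\qquad(z\in\mathbb T).$$
Therefore
$$|\psi(\zeta)|\le\Big|\int R_a\,d\mu\Big|+C_3\int\frac{1-r^2}{|z-r\zeta|^2}\,|\psi(z)-\psi(\zeta)|\,d\sigma(z).$$
Along the radii of Lemma 7, the first term tends to $0$ for almost every $\zeta$. The second tends to $0$ at every Lebesgue point of $\psi$. Thus $\psi=0$ almost everywhere, and $\|u\|^2=\mu(\mathbb T)=0$. This proves $\mathcal H=[E]$.

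### 3.4. The index bound

Let $d=\dim E<\infty$. Suppose $M$ is invariant and $e_0,\dots,e_d\in M\ominus TM$ are orthonormal.

By (3), the functions $\tilde e_j(z)=P(I-zL)^{-1}e_j$ belong to $H^2(E)$. They are $d+1$ vectors in a $d$-dimensional space over the field of fractions of $H^\infty$. So there are $v_j\in H^\infty$, not all zero, with $\sum v_j\tilde e_j=0$. After dividing by a power of $z$, we may assume that some $v_j(0)\ne0$. Put
$$v(z)=\sum_jv_j(z)e_j\in M,\qquad h(z)=\sum_jv_j(z)L_ze_j .$$
By (4), $(T-z)h(z)=v(z)$. By (5), $h$ satisfies the hypothesis of Lemma 7.

Let $u\perp M$ and $F(z)=\langle h(z),u\rangle$. Each function $\langle(I-zL)^{-1}x,x\rangle$ has nonnegative real part. By polarization, $F$ lies in the Nevanlinna class, so it has radial limits almost everywhere.

If $\phi$ is analytic near $\overline{\mathbb D}$, then $\phi(T)-\phi(z)=\chi(T)(T-z)$ for a function $\chi$ analytic near $\overline{\mathbb D}$, and $\chi(T)M\subset M$. Hence
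$$\langle\phi(T)h(z),u\rangle=\phi(z)F(z).$$
The inner product in Lemma 7 is therefore $\phi_a(a_k)F(a_k)$. It follows that $\min_i|F(r_i\zeta)|\to0$ along a sequence of radii, for almost every $\zeta$. So the radial limits of $F$ vanish almost everywhere, and $F\equiv0$.

As $u\perp M$ was arbitrary, $h(0)\in M$. Thus $v(0)=Th(0)\in TM$. But $v(0)$ is a nonzero vector in $M\ominus TM$. This contradiction completes the proof of Theorem B. ∎

## 4. Proof of Theorem C

The case $\dim\mathcal E<\infty$ is contained in Corollary 3. The case $\alpha=0$ is the classical Wold decomposition.

### 4.1. The case $0<\alpha\le2$

Put $T=M_z$ and $w_t=(t+1)^\alpha$. In this subsection, $c$ and $C$ denote positive constants depending only on $\alpha$.

Suppose $M$ is invariant and $u\in M\ominus[M\ominus TM]$ is a unit vector. Put
$$u_n=P_MT^{*n}u,\qquad\tau_n=\|u_n\|^2.$$
Each $u_n$ is orthogonal to $M\ominus TM$, so $u_n\in TM$. Write $u_{n-1}=Tx$ with $x\in M$. Then
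$$\tau_{n-1}=\langle Tx,u_{n-1}\rangle=\langle x,u_n\rangle\le\|Tx\|\Big(\sum_t\frac{w_t^2}{w_{t+1}}\|\hat u_n(t)\|^2\Big)^{1/2}.$$
Since $\|Tx\|^2=\tau_{n-1}$, this gives
$$\tau_n-\tau_{n-1}\ge\sum_tw_t\Big(1-\frac{w_t}{w_{t+1}}\Big)\|\hat u_n(t)\|^2\ge c\sum_t(t+1)^{\alpha-1}\|\hat u_n(t)\|^2. \tag{7}$$
In particular, $\tau_n$ is nondecreasing, with $\tau_0=1$.

On the other hand,
$$\tau_n=\langle T^nu_n,u\rangle=\sum_tw_{n+t}\langle\hat u_n(t),\hat u(n+t)\rangle .$$
For $t>n$ we have $w_{n+t}\le4w_t$. These terms contribute at most
$$2\tau_n^{1/2}\Big(\sum_{j>2n}w_j\|\hat u(j)\|^2\Big)^{1/2},$$
which is at most $\tau_n/2$ for all $n$ beyond some $n_1\ge2$. By (7) and Cauchy–Schwarz, the terms with $t\le n$ contribute at most $C(\tau_n-\tau_{n-1})^{1/2}\Phi_n^{1/2}$, where
$$\Phi_n=\sum_{t=0}^n(t+1)^{1-\alpha}w_{n+t}^2\|\hat u(n+t)\|^2 .$$
Dividing by $\tau_n$, we obtain
$$1\le C\Big(\frac1{\tau_{n-1}}-\frac1{\tau_n}\Big)^{1/2}\Phi_n^{1/2}\qquad(n\ge n_1). \tag{8}$$

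Because $\alpha\le2$, we have $\sum_{t\le j}(t+1)^{1-\alpha}\le Cj^{2-\alpha}\log j$ for $j\ge2$. Substituting $j=n+t\in[n,2n]$ gives
$$\sum_{n\ge2}\frac{\Phi_n}{n^2\log n}\le C\sum_{j\ge2}\frac{w_j^2\|\hat u(j)\|^2}{j^2\log j}\,j^{2-\alpha}\log j\le C\|u\|^2 .$$
Divide (8) by $n\sqrt{\log n}$ and sum. The Cauchy–Schwarz inequality and telescoping give $\sum_{n\ge n_1}1/(n\sqrt{\log n})<\infty$, which is false. ∎

### 4.2. A counterexample for $\alpha>2$ and $\dim\mathcal E=\infty$

It suffices to take $\mathcal E=\ell^2(\{(i,j):1\le i\le j\})$. Since $\alpha>2$, we can fix $s$ with
$$1<\alpha/2<s<\alpha-1 .$$
Write $\hat f_{ij}(t)$ for the components of $\hat f(t)$, with $\hat f_{ij}(t)=0$ for $t<0$. For $i\ge1$ and $n\in\mathbb Z$, define
$$\ell_{i,n}(f)=\sum_{j\ge i}(ij)^{s/2}\hat f_{ij}(j-n).$$
These functionals are bounded because $s-\alpha<-1$. They satisfy $\ell_{i,n}(zf)=\ell_{i,n+1}(f)$. Let
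$$M=\{f\in D_\alpha(\mathcal E):\ \ell_{i,n}(f)=\ell_{1,n}(f)\text{ for all }i\ge1,\ n\in\mathbb Z\}.$$
Then $M$ is closed, and $f\in M$ if and only if $zf\in M$.

We shall construct nonzero vectors $u_n\in zM$, for $n\ge n_0$, such that
$$\langle zf,u_n\rangle=\langle f,u_{n+1}\rangle\qquad(f\in M). \tag{9}$$
This suffices. Indeed, for $e\in M\ominus zM$ and $k\ge0$ we then have $\langle z^ke,u_{n_0}\rangle=\langle e,u_{n_0+k}\rangle=0$, so $[M\ominus zM]\ne M$.

**Step 1: estimates.** For $j>n\ge1$ and $i\ge1$, put
$$\kappa_{n,j}=\frac{j^s}{(j-n+1)^\alpha},\qquad K_{i,n}=\sum_{j\ge\max(i,n+1)}\kappa_{n,j},$$
$$C_n=\sum_{i\ge1}\frac{i^{-s}}{K_{i,n}},\qquad\delta_n=\frac1{C_nK_{1,n}}.$$
For $i\ge2n$ we have $K_{i,n}\asymp i^{s-\alpha+1}$, uniformly in $n$. Since $2s>\alpha$, it follows that $C_n<\infty$ and $C_n\gtrsim n^{\alpha-2s}$. Also $K_{1,n}\ge2^{-\alpha}n^s$. Hence $\delta_n\lesssim n^{s-\alpha}$, which is summable.

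Put $\Delta_n=\sum_{j\ge n}\delta_j$ and $Z=\sum_{i\ge1} i^{-s}$. Choose $n_0$ with $Z\Delta_{n_0}\le\frac13$.

**Step 2: a linear system.** For a bounded real sequence $g=(g_j)_{j\ge n_0}$ and $n\ge n_0$, define the averages
$$\mathsf A_{i,n}g=\frac1{K_{i,n}}\sum_{j\ge\max(i,n+1)}\kappa_{n,j}g_j .$$
We claim that there are bounded real sequences $g$ and $y$, with every $y_n\ne0$, such that
$$g_n=\delta_ny_n+\mathsf A_{1,n}g,\qquad y_n+\sum_ii^{-s}\mathsf A_{i,n}g=1\qquad(n\ge n_0). \tag{10}$$

Let $\mathsf P$ be the positive operator given by $(\mathsf Pg)_n=\mathsf A_{1,n}g$. Since $(\mathsf P\Delta)_n\le\Delta_{n+1}$, we have $\delta+\mathsf P\Delta\le\Delta$. By induction, $\sum_{k\ge0}\mathsf P^k\delta\le\Delta$.

For bounded $y$, the series $\Gamma y=\sum_{k\ge0}\mathsf P^k(\delta y)$ therefore converges absolutely in each coordinate. Its sum solves the first equation in (10), and $\|\Gamma y\|_\infty\le\Delta_{n_0}\|y\|_\infty$.

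With $g=\Gamma y$, the second equation reads $(I+\mathsf S)y=\mathbf 1$, where $\|\mathsf S\|\le Z\Delta_{n_0}\le\frac13$ on $\ell^\infty$. It has a solution with $\|y-\mathbf 1\|_\infty\le\frac12$. This proves the claim.

Now put
$$F_n=\frac{y_n}{C_n}\ne0,\qquad x_{i,n}=i^{-s}\Big(\frac{F_n}{K_{i,n}}+\mathsf A_{i,n}g\Big).$$
For $i\le n$ we have $K_{i,n}=K_{1,n}$ and $\mathsf A_{i,n}=\mathsf A_{1,n}$. So (10) gives
$$x_{i,n}=i^{-s}g_n\quad(i\le n),\qquad\sum_{i\ge1}x_{i,n}=1, \tag{11}$$
and the series converges absolutely.

**Step 3: the vectors.** Let the $(i,j)$ component of $u_n$ be $0$ for $j<n$, and
$$\frac{(ij)^{s/2}}{(j-n+1)^\alpha}\,(x_{i,n}-i^{-s}g_j)\,z^{j-n}\qquad\text{for }j\ge n.$$
By (11), the components with $j=n$ vanish, so $u_n(0)=0$. Moreover,
$$\|u_n\|^2\le\sum_ii^{-s}K_{i,n}\Big(\frac{|F_n|}{K_{i,n}}+2\|g\|_\infty\Big)^2\le2F_n^2C_n+8\|g\|_\infty^2ZK_{1,n}<\infty .$$
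For $p\ne n$ we have $\ell_{i,p}(u_n)=0$, while
$$\ell_{i,n}(u_n)=K_{i,n}(i^sx_{i,n}-\mathsf A_{i,n}g)=F_n$$
for every $i$. Thus $0\ne u_n\in M$. Since $u_n(0)=0$, we get $u_n\in zM$.

Finally, let $f\in M$. Summing first over $j$ and using (11), we find
$$\langle f,u_n\rangle=\sum_ix_{i,n}\ell_{i,n}(f)-\lambda_n(f)=\ell_{1,n}(f)-\lambda_n(f),$$
where
$$\lambda_n(f)=\sum_{j\ge n}\sum_{i\le j}(j/i)^{s/2}g_j\hat f_{ij}(j-n).$$
This double series converges absolutely by Cauchy–Schwarz, because $s>1$ and $s-\alpha<-1$. Clearly $\lambda_n(zf)=\lambda_{n+1}(f)$. Hence (9) holds, and Theorem C is proved. ∎

## 5. Proof of Theorem D

**Step 1: a model space.** Let $S$ be the shift on $H^2$. We construct a nonconstant inner function $\theta$ such that the restriction of $S^*$ to $K_\theta=H^2\ominus\theta H^2$ has an inverse $R$ with $\|R^n\|^2=O(\omega_n)$. The link between such bounds and the decay of $\theta$ is well known; see [Ra].

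Choose positive integers $n_l$ with $n_{l+1}\ge3n_l$, so large that $\omega_n\ge\exp(6\cdot2^l)$ for $n\ge n_l$. The Riesz product $\nu=\prod_{l\ge1}(1+\cos n_lt)$ is a singular probability measure [Z, Chapter V, §7]. Let $\theta$ be its singular inner function, so that $-\log|\theta|$ is the Poisson integral of $\nu$.

The difference between the $k$th and $(k-1)$st partial products has frequencies of modulus at least $n_k/2$. Its Fourier coefficients have $\ell^1$-norm $2^{k-1}$. So for $n_l\le n<n_{l+1}$ and $|z|=r:=e^{-1/n}$,
$$-\log|\theta(z)|\le1+\sum_{k\ge1}2^{k-1}e^{-n_k/(2n)}\le2^l\Big(1+\sum_{j\ge0}2^je^{-3^j/2}\Big)\le3\cdot2^l .$$
Thus $|1/\theta|\le\sqrt{\omega_n}$ on $|z|=r$.

Write $1/\theta=\sum c_jz^j$, and put $\psi_n(z)=\sum_jc_jr^{|j-n|+j-n}z^j$. On $\mathbb T$, this is $r^{-n}$ times the convolution of $1/\theta(r\,\cdot)$ with a Poisson kernel multiplied by $z^n$. Hence $\|\psi_n\|_\infty\le e\sqrt{\omega_n}$.

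The Taylor coefficients of $\psi_n$ and $1/\theta$ agree up to order $n$. So $1-\theta\psi_n=z^n\varphi_n$ with $\varphi_n\in H^\infty$ and $\|\varphi_n\|_\infty\le4\sqrt{\omega_n}$. The compression $S_\theta$ of $S$ to $K_\theta$ satisfies $\theta(S_\theta)=0$, and therefore $S_\theta^n\varphi_n(S_\theta)=I$. Taking adjoints gives the required bound on $R$.

**Step 2: the space.** Put $w_0=1$ and $w_n=2\|R^n\|^2$ for $n\ge1$. Since $R$ is expansive, this sequence is nondecreasing and $w_1\ge2$. It also satisfies $w_{n+j}\le w_nw_j$. Let $H^2_w$ be the space of power series with $\|h\|_w^2=\sum w_j|\hat h(j)|^2<\infty$.

If $k\in K_\theta\cap H^2_w$, then
$$\|k\|_2^2\le\|R^n\|^2\|S^{*n}k\|_2^2\le\sum_{j\ge n}w_j|\hat k(j)|^2\to0,$$
so $k=0$. Hence the sum $\mathcal H=H^2_w+zK_\theta$ is direct. Give it the norm
$$\|h+zk\|^2=\|h\|_w^2+2\|k\|_2^2 .$$
Then $\mathcal H$ is a Hilbert space continuously contained in $H^2$, and $\langle f,1\rangle=f(0)$. The closure of the polynomials is $H^2_w\ne\mathcal H$.

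Let $f=h+zk$. We have $R^nk=p+z^nk$, where $p$ is a polynomial of degree less than $n$ and $\|p\|_2\le\|R^nk\|_2$. Therefore
$$z^nf=(z^nh-zp)+zR^nk .$$
Here $\|z^nh\|_w^2\le w_n\|h\|_w^2$ and $\|zp\|_w^2\le w_n\|R^nk\|_2^2$. So $M_z$ is bounded and $\|M_z^n\|=O(w_n)=O(\omega_n)$.

For $n=1$, the polynomial $p$ is a constant $c$, and $\|Rk\|_2^2=\|k\|_2^2+|c|^2$. Thus
$$\|zf\|^2-\|f\|^2\ge2|h(0)-c|^2+2|c|^2-|h(0)|^2\ge0,$$
so $M_z$ is expansive.

Finally, if $f(0)=0$, then $f/z=(S^*h+k(0))+zS^*k\in\mathcal H$. Hence $z\mathcal H=\{1\}^\perp$, that is, $\ker M_z^*=\mathbb C1$. ∎
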